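# Absence of a spin gap at nonzero temperature in the unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice simulations diagnose pairing in the unitary Fermi gas through staggering gaps and the spin susceptibility, but they reach only about a hundred particles. We prove three results for the simulated Hamiltonian in the canonical ensemble. They are uniform in the filling factor, so the continuum and thermodynamic limits may be taken in either order. First, the spin gap, defined as the least free-energy cost per unpaired particle, vanishes in the thermodynamic limit at every temperature $T>0$, including in the superfluid phase. Second, the staggering gap for a single spin flip vanishes whenever the condensate has a definite value, and in particular whenever there is no condensate. Third, the spin susceptibility is bounded below in terms of the largest eigenvalue of the two-body density matrix, and stays positive in the continuum limit when this eigenvalue is bounded. The proofs rest on an inequality that bounds a spin-flip amplitude of the thermofield double by the pair condensate.

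*Introduction.*— The unitary Fermi gas (UFG) consists of spin-1/2 fermions with a zero-range attraction of infinite scattering length. It becomes superfluid at $T_c=0.167(13)\,T_F$ [1], where $T_F$ is the Fermi temperature.

How much pairing survives above $T_c$ is disputed. Microwave spectroscopy shows a pseudogap [2], while calculations of the spin susceptibility find either a strong suppression [3] or a weak one [4].

Jensen, Gilbreth and Alhassid [5] studied this question by auxiliary-field quantum Monte Carlo, with $N\le130$ particles at filling factor $\nu\simeq0.06$. They found that the odd-even staggering gap disappears above $T_c$ and that the susceptibility is suppressed only below about $0.17\,T_F$. They later extrapolated to $\nu\to0$ for $N\le114$ [6]. The pairing temperature was then near $0.2\,T_F$ and was still falling with $N$. The limit $N\to\infty$ has not been reached.

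The parity effect in superconducting islands [7] suggests that thermal quasiparticles destroy such gaps in a large system, even below $T_c$. That argument assumes a quasiparticle description, which is uncontrolled at unitarity. Rigorous results on strict convexity of the pressure [8] and on thermal variances [9] concern lattice models with bounded local terms. They give no control in the continuum limit, where those terms diverge. Even the stability of the zero-range gas was proved only recently [10].

Here we treat both limits analytically. Our treatment differs from the earlier work in that (i) it is uniform in the lattice spacing, (ii) it includes the superfluid phase, and (iii) it assumes neither quasiparticles nor decay of correlations.

We combine spin-reflection positivity [11], Schwarz inequalities of the kind used in QCD [12], and Wightman correlators in the thermofield double [13]. Technical estimates are proved in the supplemental material.

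*Lattice formulation and Hamiltonian.*— We use the model of Ref. [5]. There are $N=2p$ fermions on a periodic cubic lattice of $M=N_L^3$ sites, with $N_L$ odd, spacing $\delta x$, volume $V$ and filling factor $\nu=N/M$. In units $\hbar=m=k_B=k_F=1$, we have $V=3\pi^2N$, $T_F=1/2$ and

$$H=K-U\sum_{\mathbf x}P_{\mathbf x}^\dagger P_{\mathbf x},\qquad K=\sum_{\mathbf k,s}\frac{k^2}{2}a^\dagger_{\mathbf ks}a_{\mathbf ks},\qquad P_{\mathbf x}=\psi_{\mathbf x\downarrow}\psi_{\mathbf x\uparrow}.\tag{1}$$

The momenta fill the Brillouin zone $\mathcal B$. The scattering length $a$ fixes the coupling [14]:

$$\frac{M}{U}=V\left[\int_{\mathcal B}\frac{d^3k}{(2\pi)^3k^2}-\frac1{4\pi a}\right].\tag{2}$$

The UFG has $1/a=0$, but any fixed $1/a$ is allowed below. We assume $\nu\le1/2$, and $\delta x\le a$ if $a>0$. The temperature $T=1/\beta>0$ is fixed. Constants never depend on $N$ or $\nu$, and $\nu$ may vary arbitrarily as $N\to\infty$.

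Let $F(N_\uparrow,N_\downarrow)$ be the canonical free energy. The spin-staggering gaps and the spin gap are

$$\Delta_S=\frac{F(p+S,p-S)-F(p,p)}{2S},\qquad h_c=\min_{S\ge1}\Delta_S .\tag{3}$$

In a Zeeman term $-h(N_\uparrow-N_\downarrow)$, the balanced sector is the most probable one exactly when $|h|\le h_c$. By SU(2) symmetry, the total spin in the $(p,p)$ Gibbs state obeys

$$\mathrm{Prob}(\text{spin}\ge S)=e^{-2\beta S\Delta_S}.\tag{4}$$

As in Ref. [5], $\chi_s=(\beta/V)\langle(N_\uparrow-N_\downarrow)^2\rangle$ is evaluated at fixed $N$, and $\chi_0=3N/V$ is its free value at $T=0$. We write $\lambda_{\max}$ for the largest eigenvalue of the $\uparrow\downarrow$ two-body density matrix in the $(p,p)$ Gibbs state.

Fix $\kappa\ge3$. We call the $q$ momenta of $\mathcal B$ with $|k_x|,|k_y|,|k_z|\le\kappa$ the probe modes. For large $N$, $2N\le q\le CN$. Let $c_{is}$, $i=1,\dots,q$, annihilate the corresponding real standing waves, and define

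$$P=\sum_i c_{i\downarrow}c_{i\uparrow},\qquad Q=P^\dagger P/q^2 .\tag{5}$$

The spin singlet $Q$ measures the condensate in these modes. It satisfies $0\le Q\le1$ and $\langle Q\rangle\le\lambda_{\max}/q$. As a tool, we also use $H_\gamma=H-\gamma Q$ for fixed integers $\gamma\ge0$.

*Thermofield representation.*— We add a replica index $r=1,2$ and set $\Omega=\exp(\sum_{\mathbf x,s}\psi^\dagger_{\mathbf xs1}\psi^\dagger_{\mathbf xs2})|0\rangle$. An even operator $A$, acting in replica 1, defines a vector $|A)=A\Omega$, and $(A|A')=\mathrm{Tr}\,A^\dagger A'$. Let $\rho$ be the Gibbs state of $H_\gamma$ in the $(p,p)$ sector, and let $\Psi=|\sqrt\rho)$.

Define $P_r=\sum_ic_{i\downarrow r}c_{i\uparrow r}$ and $X_{ss'}=\sum_ic_{is'2}c_{is1}$. Since $c_{is2}\Omega=-c^\dagger_{is1}\Omega$,

$$P_1|A)=|PA),\qquad P_2|A)=-|AP^\dagger),\qquad X_{ss'}|A)=\sum_i|c_{is}Ac^\dagger_{is'}).\tag{6}$$

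We need two estimates, both proved in the supplemental material.

**Lemma 1.** For every sufficiently large $\kappa$ there is $G>0$, independent of $\gamma$, such that for large $N$

$$\sum_{s,s'}\|X_{ss'}\Psi\|^2\ge G^2q^2 .\tag{7}$$

The same bound holds for the Gibbs state of $H$ in the singlet subspace, provided the singlet probability stays bounded away from zero.

**Lemma 2.** Take a sequence $N\to\infty$ along which all moments of $Q$ converge for every $\gamma$, and let $\sigma^2=\sup_\gamma\lim\langle Q\rangle_\gamma$. Then each limiting distribution of $Q$ is supported in $[0,\sigma^2]$. These distributions concentrate at $\sigma^2$ as $\gamma\to\infty$.

From now on $\kappa$ is fixed so that Lemma 1 applies.

Expand $e^{-\beta H_\gamma/2}$ in its two attractive terms, using $P^\dagger P=\sum_{ij}(c_i^\dagger c_j)_\uparrow(c_i^\dagger c_j)_\downarrow$. Each term of the expansion has a positive coefficient and applies the same real operator to both spins. Hence

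$$\Psi=\int dm(\Phi)\;\Phi_\uparrow\Phi_\downarrow|0\rangle ,\tag{8}$$

where $m$ is a positive measure and $\Phi$ is a real, even polynomial in the creation operators of one spin species.

**Lemma 3.** Let $J_\alpha=\cos\alpha\,(P_1+P_2)+i\sin\alpha\,(X_{\uparrow\downarrow}-X_{\downarrow\uparrow})$. For all real $\alpha$ and all integers $\ell\ge1$,

$$\|J_\alpha^\ell\Psi\|\le\|J_0^\ell\Psi\| .\tag{9}$$

*Proof.* Let $u=e^{i\alpha\tau_x/2}$, with $\tau_x$ the Pauli matrix in replica space. Set $b_{it}=\sum_ru_{rt}c_{ir}$, and define $\bar b_{it}$ with the conjugate coefficients. Then

$$J_\alpha=\sum_{i,t}b_{it\downarrow}b_{it\uparrow},\qquad J_0=\sum_{i,t}\bar b_{it\downarrow}b_{it\uparrow}.$$

For a set $I$ of $\ell$ labels $(i,t)$, let $b_I$ be the ordered product, and put $\omega=\langle b_I\Phi,b_{I'}\Phi'\rangle$. By Eq. (8),

$$\|J_\alpha^\ell\Psi\|^2=\ell!^2\sum_{I,I'}\iint dm\,dm'\,\omega^2 .$$

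Because $\Phi$ and $\Phi'$ are real, $\|J_0^\ell\Psi\|^2$ is the same expression with $|\omega|^2$ in place of $\omega^2$. ∎

The six operators $P_r/q$ and $X_{ss'}/q$ commute and have norm at most one. Their commutators with their adjoints are $O(1/q)$. Along a subsequence, their moments in $\Psi$ therefore converge to those of a probability measure $\mu$ on points $(z_1,z_2,\xi)$, where $\xi$ is a $2\times2$ matrix. Both $|z_1|^2$ and $|z_2|^2$ have the limiting distribution of $Q$. By Lemma 1, $\int\|\xi\|^2d\mu\ge G^2$, where $\|\xi\|$ is the Frobenius norm.

Define

$$\zeta=-z_1z_2,\qquad y=\xi_{\uparrow\downarrow}-\xi_{\downarrow\uparrow},\qquad Y=|\zeta||y|^2+\mathrm{Re}(\bar\zeta y^2)\ge0 .$$

Suppose that $|z_1|,|z_2|\le\sigma$ on the support of $\mu$. Letting $\ell\to\infty$ in Eq. (9) gives, on the support,

$$|\cos\alpha\,(z_1+z_2)+iy\sin\alpha|\le2\sigma .\tag{10}$$

Each replica has a fixed particle number. Thus $\mu$ is invariant under $z_r\to e^{2i\theta_r}z_r$, $\xi\to e^{i(\theta_1+\theta_2)}\xi$, and so is $Y$. Choose the phases so that $z_r=i|z_r|$, which makes $Y=2|\zeta|(\mathrm{Re}\,y)^2$. Maximizing the imaginary part in Eq. (10) over $\alpha$ gives our central inequality,

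$$Y\le2|\zeta|\left[4\sigma^2-(|z_1|+|z_2|)^2\right]\quad\text{on }\operatorname{supp}\mu .\tag{11}$$

If $\sigma=0$, Eq. (10) gives $y=0$ instead.

A spin rotation $g$ of replica 1 maps $\xi\to g\xi$ and leaves $z_r$ fixed. The Haar averages of $|y|^2$ and $y^2$ are $\|\xi\|^2/2$ and $\det\xi$. The average of $Y$ is therefore

$$\bar Y=\tfrac12|\zeta|\,\|\xi\|^2+\mathrm{Re}(\bar\zeta\det\xi).\tag{12}$$

With $D_{ij}=c_{i\uparrow}c_{j\downarrow}+c_{j\uparrow}c_{i\downarrow}$, Eq. (6) gives

$$-P_1P_2|A)=|PAP^\dagger),\qquad \det X\,|A)=\tfrac12\sum_{ij}|D_{ij}AD_{ij}^\dagger).$$

For $A\ge0$, both vectors represent positive operators, so their overlap is nonnegative. Consequently

$$\int\bar Y\,d\mu\ge\tfrac12\int|\zeta|\,\|\xi\|^2d\mu .\tag{13}$$

This step uses only the positivity of $\sqrt\rho$, so it also holds in the singlet ensemble.

*Results.*—

(i) Spin gap:

**Theorem 1.** For every $T>0$ and $\epsilon>0$ there are $S_0$ and $N_0$ such that $\min_{S\le S_0}\Delta_S<\epsilon$ for all $N\ge N_0$ and all allowed $\nu$. In particular, $h_c\to0$ uniformly in $\nu$.

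*Proof.* Otherwise there is a sequence $N_j\to\infty$ with $\Delta_S\ge\epsilon$ for all $S\le j$. Pass to a subsequence on which the measures $\mu_\gamma$ exist for all $\gamma$. Let $\Pi_S$ project replica 1 onto total spin $S$. Since $0\le Q\le1$, Eq. (4) gives

$$\Big\|\sum_{S'\ge S}\Pi_{S'}\Psi\Big\|\le e^{\beta\gamma/2-\beta\epsilon S},\qquad S\le j .\tag{14}$$

We first show that $\operatorname{supp}\mu_\gamma$ is rotation invariant, by an analyticity argument of Reeh–Schlieder type. Let $R_\theta$ rotate replica 1 about any fixed axis, with $g_\theta$ the corresponding matrix. For a polynomial $f$, the integral $\int f(z_1,z_2,g_\theta\xi)\,d\mu_\gamma$ is the limit of the expectation of the corresponding operator in $R_\theta\sum_{S\le j}\Pi_S\Psi$.

By Eq. (14), this vector is analytic and uniformly bounded for $|\mathrm{Im}\,\theta|\le\beta\epsilon/2$. The integral therefore extends analytically to this strip, with modulus at most $C_\gamma\sup|f|$. Uniform approximation extends this to continuous $f$.

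Now take $f\ge0$ vanishing near $\operatorname{supp}\mu_\gamma$. The integral vanishes for small real $\theta$, and hence for all $\theta$. This proves the invariance.

Equation (11), with $\sigma$ from Lemma 2, thus holds on entire rotation orbits. Averaging over orbits and using Eq. (13),

$$\int|\zeta|\,\|\xi\|^2d\mu_\gamma\le4\int|\zeta|\left[4\sigma^2-(|z_1|+|z_2|)^2\right]d\mu_\gamma .$$

As $\gamma\to\infty$, both $|z_r|$ concentrate at $\sigma$. The right side tends to zero, while the left side has lower limit at least $\sigma^2G^2$. Hence $\sigma=0$. But then $y=0$ on entire orbits, which forces $\xi=0$ and contradicts Lemma 1. ∎

(ii) Single spin flip:

**Theorem 2.** If the variance of $Q$ in the $(p,p)$ Gibbs state of $H$ tends to zero along a sequence $N\to\infty$, then $\Delta_1\to0$.

The hypothesis holds automatically when the condensate fraction $2\lambda_{\max}/N$ tends to zero. In a superfluid, it says that the condensate has a definite magnitude.

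*Proof.* Set $\gamma=0$. By Eq. (4), we must show that the singlet probability tends to zero. Suppose instead that along a subsequence it tends to $w>0$ and that $\langle Q\rangle\to\sigma^2$.

Then $|z_1|=|z_2|=\sigma$ on $\operatorname{supp}\mu$. If $\sigma>0$, Eq. (11) shows that $\mu$ is carried by the set $\mathcal Z=\{Y=0\}$. If $\sigma=0$, the same is true after we redefine $Y=|y|^2$, for which $\bar Y=\|\xi\|^2/2$.

Let $\mu_s$ be the limiting measure of $\Pi_0\Psi$. It has mass $w$ and is rotation invariant. Let $\mu'$ be the complex measure defined by matrix elements between $\Pi_0\Psi$ and $\Psi$. The Schwarz inequality gives $|\mu'(E)|^2\le\mu_s(E)\mu(E)$ for every Borel set $E$. Invariant functions commute with $\Pi_0$, so $\mu'=\mu_s\le\mu$ on invariant sets.

Consider the invariant set $\mathcal G=\{\bar Y>0\}$. On each orbit in $\mathcal G$, $Y$ is a nonzero real-analytic function of $g$, so its zeros have Haar measure zero. Thus $\mu_s(\mathcal G\cap\mathcal Z)=0$, and

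$$\mu_s(\mathcal G)=\mu'(\mathcal G)=\mu'(\mathcal G\cap\mathcal Z)=0 .$$

Hence $\int\bar Y\,d\mu_s=0$. However, Eq. (13) and Lemma 1 for the singlet ensemble bound this integral below by $w\sigma^2G^2/2$, or by $wG^2/2$ if $\sigma=0$. This is a contradiction. ∎

The corresponding energy gap is $\Delta_1^E=[E(p+1,p-1)-E(p,p)]/2=\partial(\beta\Delta_1)/\partial\beta$. At $\beta=0$, $\beta\Delta_1$ equals $\tfrac12\ln[(p+1)(M-p+1)/(p(M-p))]$, which tends to zero. Theorem 2 therefore also gives $\int_0^\beta\Delta_1^E\,d\beta'\to0$.

(iii) Spin susceptibility:

**Theorem 3.** For large $N$, whenever $1+\lambda_{\max}\le G^2N/4$,

$$\frac{\chi_s}{\chi_0}\ge\frac{T_F}{T}\,\frac{G^4}{81\,(1+\lambda_{\max})}.\tag{15}$$

The proof is a number–phase uncertainty argument. A related argument bounds charge fluctuations in Ref. [15].

*Proof.* Set $\gamma=0$ and $t^2=q(1+\lambda_{\max})$. By Eq. (8),

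$$\|X_{\uparrow\downarrow}\Psi\|^2=\sum_{ij}\iint dm\,dm'\,\langle c_{i1}\Phi,c_{j1}\Phi'\rangle\langle c_{i2}\Phi,c_{j2}\Phi'\rangle\le\|P_1\Psi\|\,\|P_2\Psi\|\le q\lambda_{\max}.$$

The same bound holds for $X_{\downarrow\uparrow}$. Since $[X_{\downarrow\uparrow},X_{\downarrow\uparrow}^\dagger]\le q$, we also have $\|X^\dagger_{\downarrow\uparrow}\Psi\|\le t$.

Let $S^\pm$ be the spin ladder operators of replica 1, and let $s^2=\|S^\pm\Psi\|^2=\langle\mathbf S^2\rangle$. We use

$$[X_{\downarrow\uparrow},S^-]=X_{\uparrow\uparrow},\qquad[X_{\uparrow\uparrow},S^+]=X_{\downarrow\uparrow},\qquad\|[X^\dagger_{\downarrow\uparrow},X_{\uparrow\uparrow}]\|\le q .$$

These give

$$\|X_{\uparrow\uparrow}\Psi\|^2=\langle X^\dagger_{\downarrow\uparrow}X_{\uparrow\uparrow}\Psi,S^-\Psi\rangle-\langle S^+X_{\uparrow\uparrow}\Psi,X_{\downarrow\uparrow}\Psi\rangle\le(qt+q)s+(qs+t)t .$$

Lemma 1 and spin symmetry now imply $G^2q^2\le6qts+4t^2$. The hypothesis gives $4t^2\le G^2q^2/2$, so $s^2\ge G^4q/[144(1+\lambda_{\max})]$.

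Relative to the $(p,p)$ ensemble, the fixed-$N$ ensemble weights spin $S$ by the increasing factor $2S+1$. Therefore $\langle(N_\uparrow-N_\downarrow)^2\rangle\ge4s^2/3$. Using $q\ge2N$ yields Eq. (15). ∎

*Relation to the simulations.*— Theorem 1 holds on both sides of $T_c$. It also holds on the BEC side of the resonance, where the gas consists of bound dimers. A nonzero $h_c$ at $T>0$ is therefore a finite-size effect, and its disappearance at large $N$ cannot count as evidence against pairing.

The susceptibility behaves differently. Wherever $\lambda_{\max}$ stays bounded, Theorem 3 shows that its suppression remains partial in the continuum and thermodynamic limits.

*Conclusion and outlook.*— We have proved that the UFG has no spin gap at any nonzero temperature, for either order of the continuum and thermodynamic limits. We have also bounded its spin susceptibility below, independently of the lattice spacing.

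These results have four limitations:

- They give no value for $T_c$ or for the crossover temperature, and the constants are not numerically useful.
- They concern staggering in spin at fixed $N$. They do not cover the three-point odd-even gap of Ref. [5], which changes $N$.
- In the superfluid, Theorem 2 assumes that the condensate has a definite magnitude, which we have not proved. Theorem 1 needs no such assumption.
- A cutoff-independent lower bound on $\chi_s$ in the superfluid remains open.

## Supplemental material

### Bounds uniform in the lattice spacing

Let $\mathcal F(\rho)=\mathrm{Tr}\rho H-T\mathcal S(\rho)$, where $\mathcal S$ is the von Neumann entropy. Using a free Fermi sea as a trial state gives $F(p,p)\le N/2$ for large $N$.

The Gibbs state of $H_\gamma$ has $\mathcal F\le F(p,p)+\gamma$. The singlet Gibbs state, of probability $w$, has $\mathcal F=F(p,p)+T\ln(1/w)$. All states in Lemmas 1 and 2 therefore satisfy the hypothesis of the next lemma for large $N$. The stability underlying it was established by a different argument in Ref. [10].

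**Lemma 4.** Let $\rho$ be a state in the $(p,p)$ sector, invariant under translations and spin exchange, with $\mathcal F(\rho)\le N$. Let $n_{\mathbf k}$ be its momentum distribution per spin, and let $k_0=\max(1,\pi/a)$. For large $N$ and $\kappa\ge k_0$,

$$U^2\sum_{\mathbf x}\langle P_{\mathbf x}^\dagger P_{\mathbf x}\rangle\le CM,\qquad\sum_{k>\kappa}n_{\mathbf k}\le CN/\kappa ,\tag{S1}$$

where $C$ depends only on $T$ and $a$.

*Proof.* Let $v$ purify $\rho$. Put $b=M^{-1}\sum_{\mathbf k}\sqrt{n_{\mathbf k}}$ and

$$A_s(z)=M^{-1/2}\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}\,n_{\mathbf k}^{1/4-z/2}\,a_{\mathbf ks}.$$

Modes with $n_{\mathbf k}=0$ annihilate $v$ and are omitted. On $\mathrm{Re}\,z=0$, the anticommutation relations give $\|A_s(z)\|=\sqrt b$, and also $\|A_s(1-z)v\|=\sqrt b$. The analytic vector $A_\uparrow(z)A_\downarrow(1-z)v$ thus has norm at most $b$ on this line. Anticommuting the two factors gives the same bound on $\mathrm{Re}\,z=1$. The three-lines theorem at $z=1/2$ yields

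$$\langle P_{\mathbf x}^\dagger P_{\mathbf x}\rangle\le b^2 .$$

Set $D=Ub$ and $W=V^{-1}\sum_{k>k_0}k^2(\sqrt{n_{\mathbf k}}-D/k^2)^2$. Then

$$\langle H\rangle\ge\sum_{\mathbf k}\left(k^2n_{\mathbf k}-2D\sqrt{n_{\mathbf k}}\right)+\frac{MD^2}{U}\ge VW+D^2\Big(\frac MU-\sum_{k>k_0}\frac1{k^2}\Big)-CVD .$$

The ball $k\le k_0$ lies inside $\mathcal B$. For odd $N_L$, the momentum cells tile $\mathcal B$ exactly. For $k>k_0$, the value $k^{-2}$ differs from its cell average by $O(V^{-2/3}k^{-4})$, which is summable uniformly in $\nu$. By Eq. (2), the last bracket is therefore

$$V\left[\frac{k_0}{2\pi^2}-\frac1{4\pi a}+o(1)\right]\ge cV$$

for some $c>0$.

The entropy of a mode with occupation $n$ is at most $hn+e^{-h}$ for any $h\ge0$. Take $h=\eta\sqrt k$. For $k>k_0$ we have

$$n_{\mathbf k}\le2(\sqrt{n_{\mathbf k}}-D/k^2)^2+2D^2/k^4 .\tag{S2}$$

Subadditivity then gives $\mathcal S(\rho)\le C\eta V(1+W+D^2)+C_\eta V$. For sufficiently small $\eta$,

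$$N\ge\mathcal F(\rho)\ge V\left(W/2+cD^2/2-CD-C\right).$$

Hence $W$ and $D$ are bounded. The bound on $D$ is the first claim, and summing Eq. (S2) over $k>\kappa$ gives the second. ∎

We choose $\kappa$ so large that the number $N_\kappa$ of particles in probe modes satisfies $\langle N_\kappa\rangle\ge N/2$.

### Energy cost of probe operators

Let $\rho$ be one of the Gibbs states above. Let $O_n$ be even operators built from probe modes that conserve particle number and spin. Define

$$\mathcal E=\sum_n\langle O_n^\dagger[H_\gamma,O_n]\rangle,\qquad\mathcal L(A)=\sum_n\left(2O_n^\dagger AO_n-\{O_n^\dagger O_n,A\}\right).$$

Since $\rho$ commutes with $H_\gamma$, we have $\mathcal E=\langle\mathcal L(H_\gamma)\rangle/2$. Direct expansion gives

$$\mathcal L(A^\dagger A)=\mathcal L(A)^\dagger A+A^\dagger\mathcal L(A)+2\sum_n[A,O_n]^\dagger[A,O_n].$$

Apply this with $A=P_{\mathbf x}$ and with $A=P$. Both interactions are attractive, so the last term may be dropped in an upper bound on $\mathcal E$. The Schwarz inequality and Eq. (S1) then give

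$$\mathcal E\le\tfrac12\langle\mathcal L(K)\rangle+C\Big(M\sum_{\mathbf x}\langle\mathcal L(P_{\mathbf x})^\dagger\mathcal L(P_{\mathbf x})\rangle\Big)^{1/2}+\frac\gamma q\|\mathcal L(P)\| .\tag{S3}$$

Below, $\phi_{\mathbf xs}$ is the part of $\psi_{\mathbf xs}$ in the probe modes, so that $\|\phi_{\mathbf xs}\|^2=q/M$.

### Proof of Lemma 1

Take the family $E_{ij}=\sum_sc^\dagger_{is}c_{js}$, for which $\mathcal L(A)=-\sum_{ij}[E_{ji},[E_{ij},A]]$. With $\varepsilon_i\le3\kappa^2/2$ the kinetic energies of the probe modes,

$$\tfrac12\mathcal L(K)=\sum_{ij}(\varepsilon_j-\varepsilon_i)E_{ii},\qquad\mathcal L(P)=-2(q+1)P,$$

$$\mathcal L(P_{\mathbf x})=-q\,(\phi_{\mathbf x\downarrow}\psi_{\mathbf x\uparrow}+\psi_{\mathbf x\downarrow}\phi_{\mathbf x\uparrow})-2\phi_{\mathbf x\downarrow}\phi_{\mathbf x\uparrow}.$$

The first expression is at most $3\kappa^2qN/2$. The sum over $\mathbf x$ in Eq. (S3) is at most $(2q+2)^2qp/M$. Thus $\mathcal E\le Cq^2+2\gamma(q+1)$. For fixed $\gamma$ and large $N$ this is at most $C'q^2$, with $C'$ independent of $\gamma$.

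Normal ordering expresses $\sum_{ij}E_{ji}E_{ij}$ as $qN_\kappa$ plus a sum of orbital exchanges over ordered pairs of probe particles. Each exchange is at least $-1$. Therefore

$$\mathcal N\equiv\sum_{ij}\langle E_{ji}E_{ij}\rangle\ge(q-N)\langle N_\kappa\rangle\ge qN/4 .$$

Finally, use Eq. (6) and apply Jensen's inequality in the energy eigenbasis, as in the thermal bound of Ref. [16]:

$$\sum_{s,s'}\|X_{ss'}\Psi\|^2=\sum_{ij}\mathrm{Tr}\big(\sqrt\rho\,E_{ji}\sqrt\rho\,E_{ij}\big)\ge\mathcal N\,e^{-\beta\mathcal E/2\mathcal N}.$$

Since $q\le CN$, the right side is at least $G^2q^2$ for some $G>0$. ∎

### Proof of Lemma 2

Take the single operator $O=Q^\ell$, so that $\mathcal L(A)=-[[A,O],O]$. We have $\|[K,Q]\|\le C$, $\|\mathcal L(P)\|\le4q$, and

$$[P_{\mathbf x},Q]=q^{-2}\Big(\frac qM-\sum_s\phi^\dagger_{\mathbf xs}\psi_{\mathbf xs}\Big)P .$$

Hence $\sum_{\mathbf x}\|[P_{\mathbf x},Q]v\|^2\le(6/M)\|v\|^2$ for every $N$-particle vector $v$. Expanding the commutators with $Q^\ell$ in Eq. (S3) shows that $\mathcal E$ is bounded independently of $N$ and $\nu$.

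Let $w=\langle Q^{2\ell}\rangle_\gamma$. If $w\to0$, the limiting distribution sits at zero and the support claim is trivial. Otherwise, consider the states

$$\rho'=O\rho O/w,\qquad\rho''=\sqrt\rho\,O^2\sqrt\rho/w .$$

They have the same spectrum, and their expectations of $H_\gamma$ differ by $\mathcal E/w$. Moreover $\rho''\le\rho/w$, so its entropy relative to $\rho$ is at most $\ln(1/w)$. The free energy of $\rho'$ for $H_\gamma$ thus exceeds the equilibrium value $F_\gamma$ by at most a constant $C_{\ell,\gamma}$.

Use $\rho'$ as a trial state for $H_{\gamma'}$ with $\gamma'>\gamma$. Combining the result with the variational bound $F_\gamma\le F_{\gamma'}+(\gamma'-\gamma)\langle Q\rangle_{\gamma'}$ gives

$$\frac{\langle Q^{2\ell+1}\rangle_\gamma}{\langle Q^{2\ell}\rangle_\gamma}\le\langle Q\rangle_{\gamma'}+\frac{C_{\ell,\gamma}}{\gamma'-\gamma}.$$

Let $N\to\infty$, then $\gamma'\to\infty$, then $\ell\to\infty$. The left side tends to the top of the limiting support, which is therefore at most $\sigma^2$.

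By concavity of $F_\gamma$, the limiting mean of $Q$ increases with $\gamma$ to $\sigma^2$. Together with the support bound, this proves concentration at $\sigma^2$. ∎

## References

[1] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[2] X. Li *et al.*, Nature **626**, 288 (2024).

[3] G. Wlazłowski, P. Magierski, J. E. Drut, A. Bulgac, and K. J. Roche, Phys. Rev. Lett. **110**, 090401 (2013).

[4] T. Enss and R. Haussmann, Phys. Rev. Lett. **109**, 195303 (2012).

[5] S. Jensen, C. N. Gilbreth, and Y. Alhassid, Phys. Rev. Lett. **124**, 090604 (2020), arXiv:1801.06163.

[6] S. Jensen, C. N. Gilbreth, and Y. Alhassid, arXiv:2408.16676.

[7] M. T. Tuominen, J. M. Hergenrother, T. S. Tighe, and M. Tinkham, Phys. Rev. Lett. **69**, 1997 (1992); B. Jankó, A. Smith, and V. Ambegaokar, Phys. Rev. B **50**, 1152 (1994).

[8] R. B. Griffiths and D. Ruelle, Commun. Math. Phys. **23**, 169 (1971); H. Roos, Commun. Math. Phys. **36**, 263 (1974).

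[9] A. Anshu, S. Arunachalam, T. Kuwahara, and M. Soleimanifar, arXiv:2004.07266; *Volume-Independent Strong Convexity of Quantum Log-Partition Functions*, arXiv:2612.44463.

[10] Y. Goto, arXiv:2612.22150.

[11] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[12] D. Weingarten, Phys. Rev. Lett. **51**, 1830 (1983); C. Vafa and E. Witten, Nucl. Phys. B **234**, 173 (1984).

[13] Z. Liu, L. Chen, Y. Zhang, S. Zhou, and P. Zhang, arXiv:2410.09327.

[14] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[15] J. Y. Lee, arXiv:2605.05288.

[16] Z.-C. Yin and W. Zheng, arXiv:2610.37092.
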